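\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Dbb}{{\mathbb D}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{The hot spots conjecture fails for star-shaped mean convex domains in every dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth star-shaped domain in $\Rbb^3$ whose boundary has positive mean curvature and whose second Neumann eigenfunction attains its maximum and its minimum only in the interior. In every higher dimension we find such a domain for which the sum of any two principal curvatures is positive.
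\end{abstract}

\section{Introduction}\label{intro}

Let $\Omega\subseteq\Rbb^n$ be a smooth bounded domain with outward unit normal $\nu$. We study the Neumann problem
\begin{equation}\label{neumann}
\begin{cases}
-\Delta u=\mu u&\text{in }\Omega\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
whose eigenvalues we list as $0=\mu_1<\mu_2\leq\cdots$. Let $\kappa_1\leq\dots\leq\kappa_{n-1}$ be the principal curvatures of $\partial\Omega$, signed so as to be positive for a ball. The domain is \textit{mean convex} if their sum is non-negative. For $n\geq3$, it is \textit{strictly two-convex} if $\kappa_1+\kappa_2>0$ everywhere. When $n=3$ this says that the mean curvature is positive, and when $n\geq4$ it is a stronger condition. Finally, $\Omega$ is \textit{strictly star-shaped} if $X\cdot\nu(X)>0$ for all $X\in\partial\Omega$. Such a domain is diffeomorphic to a ball.

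\begin{thm}\label{mainthm}
For every $n\geq3$ there is a smooth, bounded, strictly star-shaped and strictly two-convex domain $\Omega\subseteq\Rbb^n$ such that $\mu_2$ is simple and a corresponding eigenfunction $u$ satisfies
\[\min_{\overline\Omega}u<\min_{\partial\Omega}u\qquad\text{and}\qquad\max_{\partial\Omega}u<\max_{\overline\Omega}u.\]
The domain may be taken to be symmetric about each coordinate hyperplane.
\end{thm}

\begin{remk}
Second Neumann eigenfunctions of smooth simply connected planar domains have no interior critical points \cite{openai}. Thus, for $n\geq 2$, the hot spots conjecture holds for all smooth star-shaped mean convex domains in $\Rbb^n$ if and only if $n=2$.
\end{remk}

\begin{remk}
Our domains are not convex, and we do not decide the conjecture for convex domains in $\Rbb^3$. Theorem \ref{mainthm} shows that a proof in that case must use more of the second fundamental form than the sign of its trace. See also Example \ref{concave}.
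\end{remk}

Rauch's hot spots conjecture \cite{rauch} predicts that second eigenfunctions of (\ref{neumann}) take their extreme values on the boundary. Kawohl \cite{kawohl} stated it for convex domains. In the plane, it fails for some domains with holes \cite{BW}. After many partial results (for example \cite{BB}, \cite{JN}, \cite{pascu}, \cite{miyamoto}, and \cite{JM}), it was proved for smooth simply connected planar domains in \cite{openai}. De Dios Pont \cite{dedios} showed that it fails for convex domains of sufficiently large dimension.

The results closest to ours are recent counterexamples in dimension three and above. De Dios Pont, Hsu, and Taylor \cite{DHT} discuss examples homeomorphic to a ball. Atar and Burdzy \cite{AB} found a star-shaped Lipschitz example in $\Rbb^3$, and Dai, Sun, and Zhang \cite{DSZ} found strictly star-shaped analytic examples for all $n\geq3$. The star-shaped examples are obtained by attaching a fine network of fins to a ball. They come with no sign condition on the curvature, and only one of their two extrema is shown to be interior. The closed thin tubes that are also constructed in \cite{DSZ} are mean convex when $n\geq3$, but they are not simply connected. To our knowledge, the conjecture has remained open for domains in $\Rbb^3$ that are both star-shaped and mean convex. This is a standard class to which theorems on convex bodies are extended; Minkowski's inequality is one instance \cite{GL}.

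We obtain Theorem \ref{mainthm} from Propositions \ref{thin} and \ref{exists} below. Throughout the paper, $m=n-2$, and $S:T$ denotes the trace of the product of two symmetric matrices.

\begin{defn}\label{admissible}
Let $P\subseteq\Rbb^2$ be a smooth bounded domain, and let $h\in C^\infty(\overline P)$ be positive. Let $v$ be a second eigenfunction of the weighted problem
\begin{equation}\label{weighted}
-\operatorname{div}(h^m\nabla v)=\mu h^mv\;\text{ in }P,\qquad\partial_\nu v=0\;\text{ on }\partial P.
\end{equation}
We call the pair $(P,h)$ \textit{admissible} if
\begin{enumerate}
\item[(i)] $\Delta h<0$ on $\overline P$;
\item[(ii)] the second eigenvalue of (\ref{weighted}) is simple;
\item[(iii)] each point at which $v$ attains its maximum or its minimum lies in $P$, and $v\,(\nabla^2h:\nabla^2v)<0$ at each such point.
\end{enumerate}
\end{defn}

We regard $h$ as the thickness of a plate over $P$, and we round off the rim of the plate as follows. Put $q(t)=1-\exp(-3t/(1-t))$ for $t<1$ and $q(t)=1$ for $t\geq1$, and put $g=\sqrt q$ on $[0,\infty)$. With $d$ denoting the distance to $\partial P$, define
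\[\Omega_\eps=\{(w,\xi)\in P\times\Rbb^m:|\xi|<\eps\,h(w)\,g(d(w)/\eps)\}.\]

\begin{prop}\label{thin}
Suppose that $(P,h)$ is admissible. For all sufficiently small $\eps>0$, the domain $\Omega_\eps$ is smooth and strictly two-convex, its second Neumann eigenvalue is simple, and a corresponding eigenfunction attains neither its maximum nor its minimum on $\partial\Omega_\eps$.
\end{prop}

\begin{prop}\label{exists}
For each $m\geq1$ there is an admissible pair $(P,h)$, symmetric about both axes, such that $w\cdot\nu>0$ on $\partial P$ and $w\cdot\nabla h\leq0$ in $P$.
\end{prop}

The difficulty in Proposition \ref{exists} comes from condition (i). The usual way to trap a hot spot is to surround it with a poorly conducting ring, and the minimum principle forbids such a ring when $h$ is superharmonic. Instead, we start from a maximum on the boundary and subtract the radial solution centered there. To second order, the remainder is a harmonic polynomial. By modifying the pair at three successively smaller scales, we first give this polynomial the sign that increases into the domain and then make it dominate the radial solution.

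\begin{remk}
Comparison with a radial solution at a critical point was used by Miyamoto \cite{miyamoto} to rule out interior hot spots. The passage from thin domains to weighted problems is well known (see \cite{LR}) and is used for counterexamples in \cite{DSZ}; a related reduction appears in \cite{dedios}. The computation that ends the proof of Proposition \ref{thin} extends the fourth order expansion in Theorem 3.2 of \cite{DSZ} from a one-dimensional base to a planar one. The monotonicity arguments in Lemma \ref{stepone} are versions of those of Jerison and Nadirashvili \cite{JN} and Pascu \cite{pascu}.
\end{remk}

The paper is organized as follows. In Section \ref{disk}, we transfer (\ref{weighted}) to the unit disk and carry out the three modifications. Section \ref{proofs} contains the proofs of the two propositions and of Theorem \ref{mainthm}. In Section \ref{examples}, we give examples that show the role of each step and the limits of the method.

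\section{Weighted eigenfunctions on the disk}\label{disk}

Let $\Dbb$ be the unit disk, and let $F:\Dbb\to P$ be conformal. With $k=(h\circ F)^m$ and $\rho=|F'|^2$, problem (\ref{weighted}) becomes the eigenvalue problem for the Rayleigh quotient
\begin{equation}\label{rayleigh}
\frac{\int_\Dbb k|\nabla v|^2}{\int_\Dbb k\rho\,v^2}
\end{equation}
on the space $H_k$ of those $v\in H^1_{\rm loc}(\Dbb)$ for which $\int_\Dbb k(v^2+|\nabla v|^2)<\infty$. We refer to its eigenvalues and eigenfunctions as those of the pair $(k,\rho)$. In this section $k$ may vanish on $\partial\Dbb$.

\begin{nota}
We write $z=e^{-\zeta}$ with $\zeta=x+iy$ and $R=|\zeta|$. Thus $\partial\Dbb=\{x=0\}$, and the point $z=1$ is $\zeta=0$. Fix a smooth, concave, non-decreasing function $\chi$ on $[0,\infty)$ that is the identity on $[0,1/2]$ and equals $1$ on $[2,\infty)$. For $0\leq\delta\leq1/2$ and $0\leq\eta\leq1$, let
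\[k_{\delta,\eta}=\chi(x/\delta)+\eta\,(2-|z|^2),\]
where $\chi(x/\delta)$ is read as $1$ if $\delta=0$.
\end{nota}

Each $k=k_{\delta,\eta}$ is a non-decreasing function of $x$ alone, and the concavity of $\chi$ gives $x\leq k\leq3$ for $0<x\leq1$. The eigenvalue equation is
\begin{equation}\label{cyl}
k^{-1}(kv_x)_x+v_{yy}=-\mu e^{-2x}\rho\,v.
\end{equation}

\begin{lem}\label{continuity}
Let $\rho\in C^\infty(\overline\Dbb)$ be positive, and let $k=k_{\delta,\eta}$. The spectrum of $(k,\rho)$ is discrete, each eigenvalue is continuous in $(\delta,\eta)$, and each eigenfunction satisfies
\begin{equation}\label{flux}
k(x)\,v_x(x,y)=-\int_0^xk\,\big(v_{yy}+\mu e^{-2x'}\rho\,v\big)(x',y)\,dx'.
\end{equation}
Suppose that $\mu_2$ is simple at $(\delta_0,\eta_0)$. As $(\delta,\eta)\to(\delta_0,\eta_0)$, suitably normalized second eigenfunctions converge in $C^\infty_{\rm loc}(\Dbb)$, and they and all of their $y$-derivatives converge uniformly on $\overline\Dbb$.
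\end{lem}

\begin{proof}
Since $k$ is non-decreasing, each $f\in H_k$ satisfies
\[k(x)\,|f(x,y)-f(1,y)|^2\leq\int_0^1kf_x^2\,dx'\]
for $0<x<1$ and almost every $y$. Hence the integral of $kf^2$ over $\{x<x_0\}$ is at most $Cx_0\|f\|^2_{H_k}$. Together with Rellich's theorem on smaller disks, this shows that the spectrum is discrete. Test functions supported in $\{x>1\}$ bound each eigenvalue independently of $(\delta,\eta)$.

Let $v$ be an eigenfunction of fixed index with $\int k\rho v^2=1$. The constants below do not depend on $(\delta,\eta)$. Rotations of $\Dbb$ preserve $k$, so taking difference quotients in $y$ in the weak equation shows inductively that $\|\partial_y^jv\|_{H_k}\leq C_j$ for all $j$. Test functions that are smooth up to $\{x=0\}$ then give (\ref{flux}), and more generally
\[k\,\partial_x\partial_y^jv=-\int_0^xkf_j\,dx',\qquad f_j=\partial_y^j\big(v_{yy}+\mu e^{-2x}\rho v\big).\]
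Both $f_j$ and $\partial_yf_j$ are bounded in $L^2(k\,dx\,dy)$ on $\{x<1\}$, so $\int_0^1kf_j^2\,dx\leq C_j$ for every $y$. By the Cauchy--Schwarz inequality,
\[|\partial_x\partial_y^jv|\leq\frac{C_j}{k(x)}\Big(\int_0^xk\Big)^{1/2}\leq C_j\Big(\frac{x}{k(x)}\Big)^{1/2}\leq C_j\qquad(0<x<1).\]
Interior estimates apply uniformly on $\{x\geq3/4\}$. It follows that each $\partial_y^jv$ is uniformly bounded and uniformly Lipschitz on $\overline\Dbb$.

Now let $(\delta,\eta)\to(\delta_0,\eta_0)$. The weights converge boundedly and in $C^\infty_{\rm loc}(\Dbb)$. Using the Lipschitz eigenfunctions of the limiting pair as test functions, we see that the eigenvalues are upper semicontinuous. Conversely, along a subsequence the first $j$ orthonormal eigenfunctions converge in the stated senses, with bounded gradients. The limits are orthonormal and their energies converge, so the min-max principle gives lower semicontinuity. The limit of the second eigenfunctions is therefore a second eigenfunction, and simplicity determines it up to sign.
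\end{proof}

The first two steps of the construction produce pairs with the following property.

\begin{hyp}\label{tip}
The second eigenvalue $\mu$ of $(k,\rho)$ is simple. It has an eigenfunction $v$ that is even under $z\mapsto\bar z$, is odd under $z\mapsto-\bar z$, and attains its maximum over $\overline\Dbb$ only at $z=1$. Moreover, the number
\[b=-\frac{v_{yy}}{\mu\rho v}\Big|_{z=1}\]
satisfies $1/3<b<1$.
\end{hyp}

\begin{lem}\label{stepone}
There exist $0<s\leq1/8$ and $0<t\leq1$ such that Hypothesis \ref{tip} holds for
\[k=1,\qquad\rho=|1-e^{-2t}z^2|^{-2s}.\]
\end{lem}

\begin{proof}
We begin by identifying the second eigenfunction. Since $|1-e^{-2t}z^2|\geq|1-z^2|/2$, the density $\rho$ is bounded in $L^3(\Dbb)$ for $s\leq1/8$, and it tends to $1$ in $L^3(\Dbb)$ as $s\to0$, uniformly in $t$. Hence the eigenvalues in each symmetry class of the two reflections tend to those of the disk. Let $z=re^{i\theta}$, and let $Q$ be the quarter disk $\{0<\theta<\pi/2\}$. For small $s$, the two smallest positive eigenvalues are then the lowest eigenvalues $\mu'$ and $\mu''$ on $Q$ with a Dirichlet condition on $\{\theta=\pi/2\}$ and on $\{\theta=0\}$, respectively.

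Let $\phi>0$ be the eigenfunction for $\mu''$, and let $\tilde\phi(r,\theta)=\phi(r,\pi/2-\theta)$. Consider the function equal to $\max(\phi,\tilde\phi)$ for $\theta<\pi/4$ and to $\min(\phi,\tilde\phi)$ for $\theta>\pi/4$. It vanishes on $\{\theta=\pi/2\}$ and has the same Dirichlet energy as $\phi$. Its norm in $L^2(\rho)$ is strictly larger, because $\rho$ is strictly decreasing in $\theta$ on $Q$ and $\phi<\tilde\phi$ near $\{\theta=0\}$. Thus $\mu'<\mu''$. The second eigenvalue $\mu=\mu'$ is therefore simple, and its eigenfunction $v$ has the required symmetries. We take $v>0$ on the right half disk.

We next locate the maximum. In $Q$ we have $(\Delta+\mu\rho)v_\theta=-\mu\rho_\theta v\geq0$. Also, $v_\theta\leq0$ on both straight sides of $Q$, and $v_\theta$ satisfies the Neumann condition on the arc. If the positive part of $v_\theta$ were non-zero, then its Rayleigh quotient would be at most $\mu'$, so it would be a multiple of $v$. This is impossible because it vanishes on $\{\theta=0\}$. Hence $v_\theta\leq0$ in $Q$.

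Similarly, $r\rho_r\geq-2s\rho$, so in the right half disk
\[(\Delta+\mu\rho)(rv_r)=-\mu(2\rho+r\rho_r)v<0.\]
The function $rv_r$ vanishes on the boundary of the half disk, whose first Dirichlet eigenvalue exceeds $\mu'$. The maximum principle gives $rv_r>0$ there. So $v$ attains its maximum at $z=1$, and this will be the only maximum point once we know that $b>0$.

It remains to estimate $b$. Normalize $v$ to have maximum $1$. The $L^3$ bound on $\rho$ bounds $v$ in $W^{2,3}(\Dbb)\subseteq C^1(\overline\Dbb)$. Here and below, constants are independent of $t$ and of small $s$. Extend $v$ evenly in $x$. Then $v_{xx}+v_{yy}=-f$ on $\{R<1\}$, where $f$ is even in $x$ and
\[f=|\zeta+t|^{-2s}G\qquad(x\geq0)\]
for a uniformly bounded and uniformly Lipschitz function $G$ with $G(0)\geq1/C$. The difference between $v$ and the logarithmic potential of $f$ is harmonic and uniformly bounded, so
\[(v_{xx}-v_{yy})\big|_{\zeta=0}=\frac1\pi\,\mathrm{p.v.}\!\int_{R<1}\frac{x^2-y^2}{R^4}\,f\,dx\,dy+O(1).\]
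Subtracting a function of $R$ from $f$ does not change this integral. For $x\geq0$, the ratio $|\zeta+t|^2/(R+t)^2$ lies in $[1/2,1]$ and is at least $1-2Rt/(R+t)^2$. Therefore
\[\big|f-G(0)(R+t)^{-2s}\big|\leq CR^{1-2s}+Cs\,Rt\,(R+t)^{-2-2s}.\]
Integrating against $dR/R$, we find that $|v_{xx}-v_{yy}|\leq C+Cs\,t^{-2s}$ at $\zeta=0$. At the same point, $-(v_{xx}+v_{yy})=\mu\rho v=G(0)t^{-2s}$. We conclude that
\[|b-1/2|\leq C(s+t^{2s}).\]
The lemma follows on choosing first $s$ and then $t$ sufficiently small.
\end{proof}

We fix these values of $s$ and $t$ and denote the resulting density by $\rho_0$. The second step tapers the weight to zero in a thin layer along $\partial\Dbb$.

\begin{lem}\label{steptwo}
Hypothesis \ref{tip} holds for $(k_{\delta,0},\rho_0)$ if $\delta>0$ is sufficiently small.
\end{lem}

\begin{proof}
Apply Lemma \ref{continuity} at $(\delta_0,\eta_0)=(0,0)$. For small $\delta$, the second eigenvalue is simple, the eigenfunction has the same symmetries, and $1/3<b<1$. Furthermore, there is $r_0>0$, independent of small $\delta$, such that
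\[v_{yy}<0<v_{yy}+\mu e^{-2x}\rho_0v\qquad\text{on }\{x\leq r_0,\ |y|\leq r_0\}.\]
By (\ref{flux}), $v$ is strictly decreasing in $x$ on this rectangle. It is also even and strictly concave in $y$, so $\zeta=0$ is its only maximum point in the rectangle. Uniform convergence excludes maximum points outside of the rectangle.
\end{proof}

Fix such a $\delta$, and let $k=k_{\delta,0}$ for the rest of this section. For $x\leq\delta/2$ we have $k=x/\delta$. There, the left-hand side of (\ref{cyl}) is the Laplacian of an axially symmetric function on $\Rbb^3$, with $x$ the distance to the axis.

To use this observation globally, choose a smooth metric $e^{2\psi}|dz|^2$ on $\overline\Dbb$ that equals $dx^2+dy^2$ for $x\leq1$. Give $\Dbb\times(\Rbb/2\pi\mathbb Z)$ the metric $e^{2\psi}|dz|^2+\delta^2k^2d\vartheta^2$. Its completion is a smooth closed three-manifold $M$, which is flat near the axis $\{x=0\}$. Since the axis has codimension two, $H_k$ is the space of $\vartheta$-independent functions in $H^1(M)$. The eigenfunctions of $(k,\rho)$ are the $\vartheta$-independent solutions of $-\Delta_Mv=\mu e^{-2\psi}\rho v$.

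\begin{remk}\label{densities}
Suppose that uniformly bounded densities $\rho_i$ converge almost everywhere to $\rho$, and that all of them, including $\rho$, are positive almost everywhere. The denominators in (\ref{rayleigh}) are compact forms on $H^1(M)$ and converge in norm. So the eigenvalues of $(k,\rho_i)$ converge to those of $(k,\rho)$. By $W^{2,p}$ estimates on $M$, suitably normalized eigenfunctions for a simple limiting eigenvalue converge in $C^1(M)$.
\end{remk}

The third step introduces a slightly reentrant corner at $z=\pm1$. For $0\leq\sigma\leq1/8$ and $0<\tau\leq1$, define $F_{\sigma,\tau}$ by
\begin{equation}\label{map}
F_{\sigma,\tau}(0)=0,\qquad F_{\sigma,\tau}'(z)=(1-e^{-2t}z^2)^{-s}(1-\tau z^2)^\sigma.
\end{equation}

\begin{lem}\label{stepthree}
Let $F=F_{\sigma,1}$, where $\sigma>0$ is sufficiently small. The second eigenvalue of $(k,|F'|^2)$ is simple, and its eigenfunction $v$ has the symmetries in Hypothesis \ref{tip}. Each maximum point of $v$ lies in $\Dbb$, and at each such point
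\begin{equation}\label{sign}
\big\langle\Hess k^{1/m},\Hess v\big\rangle<0,
\end{equation}
where the Hessians and the inner product are those of the flat metric $|F'|^2|dz|^2$.
\end{lem}

\begin{proof}
Let $v_0$ be the eigenfunction of Lemma \ref{steptwo}. By Remark \ref{densities}, for small $\sigma$ the second eigenvalue is simple and has an eigenfunction $v_\sigma$ with $v_\sigma\to v_0$ in $C^1(M)$. The symmetries follow, and the maximum points of $v_\sigma$ tend to $\zeta=0$. In this proof, $0$ denotes the point $\zeta=0$, and $o(1)$ refers to $\sigma\to0$.

On the Euclidean ball $\{R<\delta/2\}\subseteq M$, the eigenvalue equation reads
\[\Delta_{\Rbb^3}v_\sigma=-R^{2\sigma}G_\sigma,\qquad G_\sigma=\mu e^{-2x}\rho_0\Big|\frac{1-e^{-2\zeta}}{\zeta}\Big|^{2\sigma}v_\sigma.\]
The functions $G_\sigma$ are uniformly Lipschitz and converge uniformly to $G_0$. We subtract the radial solution by setting
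\[E_\sigma=v_\sigma+A_\sigma R^{2+2\sigma},\qquad A_\sigma=\frac{G_\sigma(0)}{(2+2\sigma)(3+2\sigma)}.\]
Then $\Delta_{\Rbb^3}E_\sigma=-R^{2\sigma}(G_\sigma-G_\sigma(0))$ is uniformly Lipschitz. By the Schauder estimates, $E_\sigma$ is bounded in $C^{2,1/2}$ on a smaller ball, so $E_\sigma\to E_0$ in $C^2$ there. The function $E_\sigma$ is axially symmetric and even in $y$, and its Laplacian vanishes at $0$. Taylor's theorem thus gives
\begin{equation}\label{expansion}
v_\sigma=v_\sigma(0)+c_\sigma(x^2-2y^2)-A_\sigma R^{2+2\sigma}+e_\sigma,
\end{equation}
where $c_\sigma\to c_0$ and $|\nabla^je_\sigma|\leq CR^{5/2-j}$ for $j=0,1,2$, with $C$ independent of $\sigma$.

When $\sigma=0$ we have $A_0=G_0(0)/6$, and differentiating (\ref{expansion}) twice in $y$ gives $4c_0+2A_0=b\,G_0(0)$. Hence
\begin{equation}\label{czero}
c_0=\tfrac14\big(b-\tfrac13\big)G_0(0),
\end{equation}
and the inequalities $1/3<b<1$ say exactly that $0<c_0<A_0$.

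Let $\sigma>0$ be small. Since $c_\sigma>0$, we have $v_\sigma(x,0)>v_\sigma(0)$ for sufficiently small $x>0$. At a maximum point we therefore have $R>0$ and $A_\sigma R^{2\sigma}\leq c_\sigma+CR^{1/2}$. Because $R\to0$ and $c_0<A_0$, the quantity $R^{2\sigma}$ is bounded above by a constant less than $1$. So $R$ is exponentially small in $1/\sigma$, and in particular
\begin{equation}\label{tiny}
R^{1/2}=o(\sigma).
\end{equation}

Put $\lambda=(1+\sigma)A_\sigma R^{2\sigma}$. The gradient of $v_\sigma$ on $M$ vanishes at the maximum point, so
\[(2c_\sigma+\lambda)\,y=O(R^{3/2}),\qquad(c_\sigma-\lambda)\,x=O(R^{3/2}).\]
The first relation gives $y=O(R^{3/2})$. Hence $x=R(1+o(1))>0$, and the point lies in $\Dbb$. The second then gives $\lambda=c_\sigma+O(R^{1/2})$. By (\ref{expansion}) and (\ref{tiny}), the second derivatives of $v=v_\sigma$ at this point are
\begin{align*}
v_{xx}&=2(c_\sigma-\lambda)-4\sigma\lambda x^2/R^2+O(R^{1/2})=-4\sigma c_0+o(\sigma),\\
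v_{yy}&=-4c_\sigma-2\lambda-4\sigma\lambda y^2/R^2+O(R^{1/2})=-6c_0+o(1),\\
v_{xy}&=-4\sigma\lambda xy/R^2+O(R^{1/2})=o(\sigma).
\end{align*}

Write $|F'|^2|dz|^2=e^{2\omega}|d\zeta|^2$. By (\ref{map}), the gradient of $\omega-\sigma\log R$ is uniformly bounded near $0$. At the maximum point we thus have $\omega_x=(\sigma/R)(1+o(1))$ and $\omega_y=O(\sigma/R)$. The function $h=k^{1/m}=(x/\delta)^{1/m}$ satisfies $h'>0$ and $h''=-(1-1/m)h'/x$. Using $\nabla v=0$ and the Christoffel symbols of a conformal metric, we get
\begin{align*}
e^{4\omega}\langle\Hess h,\Hess v\rangle&=h''v_{xx}+h'\big(\omega_x(v_{yy}-v_{xx})-2\omega_yv_{xy}\big)\\
&=\frac{\sigma c_0h'}{R}\Big(4\Big(1-\frac1m\Big)-6+o(1)\Big).
\end{align*}
This is negative for small $\sigma$.
\end{proof}

\section{Proofs of main results}\label{proofs}

The pair in Lemma \ref{stepthree} has corners and a weight that vanishes on the boundary. We first remove these defects.

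\begin{proof}[Proof of Proposition \ref{exists}]
Fix $\sigma$ as in Lemma \ref{stepthree}. The set of maximum points in that lemma is a compact subset of $\Dbb$, and (\ref{sign}) is a strict inequality. The conclusions of the lemma are therefore stable under any symmetric approximation in which the eigenvalues converge, the second eigenfunctions converge uniformly on $\overline\Dbb$, and the eigenfunctions, weights, and metrics converge in $C^2_{\rm loc}(\Dbb)$.

By Remark \ref{densities} and interior estimates, the conclusions hold with $F=F_{\sigma,\tau}$ for some $\tau<1$. Now $|F'|^2$ is smooth and positive on $\overline\Dbb$. By Lemma \ref{continuity}, they continue to hold with $k=k_{\delta,\eta}$ for some $\eta>0$.

The map $F$ is holomorphic near $\overline\Dbb$, and $|\arg F'|\leq(s+\sigma)\pi/2\leq\pi/8$ on $\overline\Dbb$. Difference quotients of $F$ are averages of $F'$ along segments, so they lie in the same sector. Thus $F$ is injective on $\overline\Dbb$, and $\re(zF'/F)>0$. Let $P=F(\Dbb)$ and $h=k^{1/m}\circ F^{-1}$. Then $P$ is smooth and $w\cdot\nu>0$ on $\partial P$. The function $|F^{-1}|$ increases along rays from the origin and $k$ decreases with $|z|$, so $w\cdot\nabla h\leq0$. Since $F$ is odd and has real coefficients, $(P,h)$ is symmetric about both axes.

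The weight $k$ is smooth and positive on $\overline\Dbb$. Since $x$ is harmonic and $\chi$ is concave, we have $\Delta k\leq-4\eta$. Strict superharmonicity is preserved by conformal maps and by taking $m$th roots, which gives (i). Conditions (ii) and (iii) are the conclusions of Lemma \ref{stepthree}; the statement about minima follows because $v$ is odd.
\end{proof}

We now fix an admissible pair $(P,h)$ and study $\Omega_\eps$. In what follows, $c$ and $C$ are positive constants independent of $\eps$.

\begin{lem}\label{curvature}
For small $\eps$, the domain $\Omega_\eps$ is smooth and strictly two-convex. If $w\cdot\nu>0$ on $\partial P$ and $w\cdot\nabla h\leq0$ in $P$, then it is also strictly star-shaped.
\end{lem}

\begin{proof}
Near the rim $\partial P\times\{0\}$, the boundary is given by $|\xi|^2=\eps^2h^2q(d/\eps)$ with $d$ the signed distance. It is smooth because $q'(0)=3$. On $[0,1)$ we have $(\log q')'=-(1+2t)/(1-t)^2\leq-1$. Hence $gg'=q'/2\leq3/2$, and
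\[-g''=-\frac{q''}{2g}+\frac{(g')^2}{g}\geq g'+\frac23(g')^3.\]
Let $\phi=\eps h\,g(d/\eps)$ and $W=(1+|\nabla\phi|^2)^{1/2}$. Since $g'(d/\eps)$ vanishes for $d\geq\eps$, we only differentiate $d$ where it is smooth. We have
\[\nabla\phi=hg'\nabla d+\eps g\nabla h,\qquad\nabla^2\phi=\eps^{-1}hg''\,\nabla d\otimes\nabla d+\eps g\nabla^2h+O(g').\]
In particular, $W$ is comparable to $1+g'$.

Away from the rim, $\partial\Omega_\eps=\{|\xi|=\phi\}$. Its principal curvatures are the two principal curvatures $\kappa',\kappa''$ of the graph of $\phi$, together with $m-1$ copies of $1/(\phi W)\geq c/\eps$. The second fundamental form of the graph is $-\nabla^2\phi/W$, so $\kappa',\kappa''\geq-C$. It therefore suffices to consider $\kappa'+\kappa''$. The matrix $N=W^2I-\nabla\phi\otimes\nabla\phi$ satisfies $I\leq N\leq W^2I$. Using $\Delta h\leq-c$, we obtain for small $\eps$
\begin{align*}
W^3(\kappa'+\kappa'')=-N:\nabla^2\phi&\geq\frac c\eps\big(g'+(g')^3\big)-\eps g\Delta h-C\eps g|\nabla\phi|^2-Cg'W^2\\
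&\geq\frac{c}{2\eps}\big(g'+(g')^3\big)+\frac c2\eps g.
\end{align*}
Thus $\kappa'+\kappa''>0$. As we approach the rim, $g'\to\infty$ and this sum stays bounded away from zero. So the domain is strictly two-convex along the rim as well.

Under the additional assumptions, $-w\cdot\nabla d\geq c$ near $\partial P$. Hence
\[X\cdot\nu=\frac{\phi-w\cdot\nabla\phi}{W}\geq\frac{\phi+cg'}{W},\]
which is positive and is bounded away from zero near the rim.
\end{proof}

Let $\mu$ and $v$ be the second eigenvalue and eigenfunction of (\ref{weighted}), with $\int_Ph^mv^2=1$. Let $B_\eps\subseteq\Rbb^m$ be the ball of radius $\eps$. We normalize Neumann eigenfunctions of $\Omega_\eps$ by $\int u^2=|B_\eps|$.

\begin{lem}\label{collapse}
For small $\eps$, the eigenvalue $\mu_2(\Omega_\eps)$ is simple, and it tends to $\mu$ as $\eps\to0$. With a suitable sign, its eigenfunction $u_\eps$ depends only on $w$ and $|\xi|$, and
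\[\sup_{(w,\xi)\in\Omega_\eps}|u_\eps(w,\xi)-v(w)|\to0.\]
For each compact $K\subseteq P$ and each multi-index $\alpha$, the derivative $\partial_w^\alpha u_\eps$ is bounded on $\overline\Omega_\eps\cap\{w\in K\}$ independently of small $\eps$.
\end{lem}

\begin{proof}
We first flatten the domain. In $\Rbb\times\Rbb^m$, radial stretching from the point $(2,0)$ is a bi-Lipschitz map between the convex sets $\{0<t<2,\ |Y|<1\}$ and $\{0<t<2,\ |Y|<g(t)\}$, and it is the identity on the face $\{t=2\}$. Scale it by $\eps$, apply it along each inward normal of $\partial P$, and compose with $(w,Y)\mapsto(w,h(w)Y)$. This gives uniformly bi-Lipschitz maps $P\times B_\eps\to\Omega_\eps$ that equal $(w,Y)\mapsto(w,h(w)Y)$ where $d\geq2\eps$.

Using eigenfunctions of (\ref{weighted}) as test functions on $\Omega_\eps$, we see that $\limsup\mu_j(\Omega_\eps)$ is at most the $j$th eigenvalue of (\ref{weighted}). Let $u$ be a normalized $j$th eigenfunction of $\Omega_\eps$, and let $U$ be its pullback to $P\times B_\eps$. Replace $B_\eps$ by a cube using a scaled bi-Lipschitz map, and reflect repeatedly across the faces of the cube. We obtain a weak solution of a uniformly elliptic divergence form equation on $P\times\Rbb^m$, with a homogeneous conormal condition and with bounded mean square. After a local reflection across $\partial P$, the De Giorgi--Nash estimate (Theorem 8.24 of \cite{GT}) bounds $U$ in a H\"older norm, uniformly in $\eps$. Along a subsequence, the first $j$ eigenfunctions therefore converge uniformly to functions of $w$, which are orthonormal in $L^2(P,h^m)$.

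Where $d>2\eps$, the chain rule gives $|\nabla_wU|\leq(1+C\eps)|\nabla u|$. If $\bar U$ is the average of $U$ over $B_\eps$, then
\[\int_{\{d>2\eps\}}h^m|\nabla\bar U|^2\leq\frac{(1+C\eps)^2}{|B_\eps|}\int_{\Omega_\eps}|\nabla u|^2.\]
This also holds for linear combinations of eigenfunctions. By lower semicontinuity and the min-max principle, $\mu_j(\Omega_\eps)$ converges to the $j$th eigenvalue of (\ref{weighted}). In particular, $\mu_2(\Omega_\eps)$ is eventually simple. Any limit of second eigenfunctions has mean zero, norm one, and energy at most $\mu$, so it equals $\pm v$. By simplicity, each orthogonal map of $\Rbb^m$ takes $u_\eps$ to $\pm u_\eps$, and uniform convergence forces the positive sign.

We turn to the derivatives. Let $U(w,Y)=u_\eps(w,h(w)Y)$, and work over a neighborhood $P'$ of $K$ that is compactly contained in $P$. For test functions $\phi$ with compact support in $P'\times\overline B_\eps$,
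\[\int\mathcal A\nabla U\cdot\nabla\phi=\mu_2(\Omega_\eps)\int h^mU\phi,\]
where the matrix $\mathcal A(w,Y)$ is smooth, positive definite, and independent of $\eps$. The $w$-directions are tangent to $P'\times\partial B_\eps$, so we may differentiate this identity in $w$. Then $\partial_w^\alpha U$ solves the same conormal problem with additional data. These data are combinations, with smooth coefficients, of $\nabla\partial_w^\beta U$ (in divergence form) and $\partial_w^\beta U$ for $\beta<\alpha$.

By induction, Caccioppoli's inequality bounds the mean squares of $\partial_w^\alpha U$ and $\nabla\partial_w^\alpha U$ over compact subsets of $P'$. Sobolev's inequality in the variable $w$ then bounds the mean square of $\partial_w^\alpha U$ on each fiber $\{w\}\times B_\eps$. Next, magnify by $1/\eps$ about such a fiber. The domain becomes a fixed cylinder and the coefficients remain uniformly smooth. Boundary regularity for conormal problems and a second induction on $\alpha$ show that $(\eps\partial_Y)^\gamma\partial_w^\alpha U$ is uniformly bounded for all $\alpha$ and $\gamma$. Finally, differentiation in $w_i$ at fixed $\xi$ acts on $U$ as $\partial_{w_i}-(\partial_ih/h)\,Y\cdot\nabla_Y$. Since $|Y|\leq\eps$, the last statement of the lemma follows.
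\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
By Lemmas \ref{curvature} and \ref{collapse}, only the location of the extrema remains. Condition (iii) is unchanged when $v$ is replaced by $-v$, so it suffices to treat the maximum. Suppose for contradiction that, along a sequence $\eps\to0$, the function $u=u_\eps$ attains its maximum at a point $X_\eps=(w_\eps,\xi_\eps)\in\partial\Omega_\eps$. By Lemma \ref{collapse}, we may assume that $w_\eps$ converges to a maximum point $p$ of $v$. Since $p\in P$, we have $|\xi_\eps|=\eps h(w_\eps)$ for small $\eps$.

The tangential and normal derivatives of $u$ both vanish at $X_\eps$. The vector $V=(\eps\nabla h(w_\eps),-\xi_\eps/|\xi_\eps|)$ is an inward normal there, so
\begin{equation}\label{second}
\nabla^2u(V,V)\leq0\qquad\text{at }X_\eps.
\end{equation}
We will show that this quantity is in fact positive.

Let $r=|\xi|$, let $L=\Delta_w+\mu_2(\Omega_\eps)$, and let $u_0(w)=u(w,0)$. By Lemma \ref{collapse}, $u_0\to v$ in $C^\infty$ near $p$. Each derivative $f=\partial_w^\alpha u$ is radial in $\xi$ and satisfies $\Delta_\xi f=-Lf$. Hence
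\[f_r(w,r)=-r^{1-m}\int_0^r\tilde r^{\,m-1}Lf(w,\tilde r)\,d\tilde r.\]
All $w$-derivatives of $u$ are uniformly bounded near $p$, so iterating this identity gives
\begin{align*}
Lu&=Lu_0-\frac{r^2}{2m}L^2u_0+O(r^4),\\
u_r&=-\frac rmLu_0+\frac{r^3}{2m(m+2)}L^2u_0+O(r^5),\\
\nabla_wu_r&=-\frac rm\nabla Lu_0+O(r^3).
\end{align*}
At $X_\eps$ we have $u_r=0$, so $Lu_0=r^2L^2u_0/(2(m+2))+O(\eps^4)$. The equation for $u$ then gives
\[u_{rr}=-Lu=\frac{r^2}{m(m+2)}L^2u_0+O(\eps^4)\qquad\text{at }X_\eps.\]

Put $a=\nabla h\cdot\nabla v/h$, so that (\ref{weighted}) reads $(\Delta+\mu)v=-ma$. Since $a(p)=0$, we have $(\Delta+\mu)^2v=-m\Delta a$ at $p$. Substituting $r=\eps h$ in
\[\nabla^2u(V,V)=\eps^2\nabla_w^2u(\nabla h,\nabla h)-2\eps\nabla h\cdot\nabla_wu_r+u_{rr},\]
we find that
\begin{equation}\label{limit}
\eps^{-2}\nabla^2u(V,V)\to\Big(\nabla^2v(\nabla h,\nabla h)-2h\nabla h\cdot\nabla a-\frac{h^2\Delta a}{m+2}\Big)(p).
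\end{equation}
At $p$ we have $\nabla v=0$ and $\nabla\Delta v=-m\nabla a$. Taking the gradient and the Laplacian of the identity $ha=\nabla h\cdot\nabla v$ at $p$ therefore gives
\[h\nabla a=\nabla^2v\,\nabla h,\qquad h\Delta a=2\,\nabla^2h:\nabla^2v-(m+2)\nabla h\cdot\nabla a.\]
The terms involving $\nabla h$ in (\ref{limit}) cancel, and the limit equals
\[-\frac{2h(p)}{m+2}\,(\nabla^2h:\nabla^2v)(p).\]
Since $v(p)>0$, this is positive by (iii), contradicting (\ref{second}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $(P,h)$ be the pair given by Proposition \ref{exists} with $m=n-2$, and let $\Omega=\Omega_\eps$ for small $\eps$. This domain is symmetric about each coordinate hyperplane, and it is strictly star-shaped by Lemma \ref{curvature}. The other assertions follow from Proposition \ref{thin}.
\end{proof}

\section{Examples}\label{examples}

We close by showing why the first two steps of Section \ref{disk} are present and where the method stops.

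\begin{eg}
Take $k=\rho=1$. A second eigenfunction of the disk is $J_1(j|z|)\cos y$, where $j\approx1.841$ is the first positive zero of $J_1'$. For this function,
\[b=1/j^2\approx0.295<1/3,\]
so formula (\ref{czero}) gives a coefficient of the wrong sign. This is why we begin by sharpening the disk near $z=\pm1$ in Lemma \ref{stepone}.
\end{eg}

\begin{eg}
Suppose that the weight is not tapered. The equation near $z=1$ is then two-dimensional, and subtracting the radial solution leaves the polynomial
\[\tfrac12\big(b-\tfrac12\big)G_0(0)\,(x^2-y^2).\]
So the threshold for $b$ is $1/2$, a value that Lemma \ref{stepone} only approaches. Indeed, by \cite{openai}, a constant weight on a smooth simply connected planar domain never produces an interior maximum. The taper in Lemma \ref{steptwo} lowers the threshold to $1/3$ while changing $b$ by an arbitrarily small amount.
\end{eg}

\begin{eg}\label{concave}
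Suppose that $h$ is concave, as it must be if $\Omega_\eps$ is convex for all small $\eps$. At an interior maximum of $v$, both $\nabla^2h$ and $\nabla^2v$ are negative semidefinite, so $\nabla^2h:\nabla^2v\geq0$. Thus condition (iii) fails, and Proposition \ref{thin} cannot produce a convex counterexample. In our domains, the boundary above each hot spot has one negative principal curvature, which is outweighed by each of the others.
\end{eg}

\end{document}
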